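# Logarithmic Boutroux curves and $g$-functions for lattice Riemann–Hilbert problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct $g$-functions for Riemann–Hilbert problems whose poles fill a lattice, in any rank and without positivity. They live on Boutroux curves in $\mathbb C\times\mathbb C^*$ or $\mathbb C^*\times\mathbb C^*$. As a first application, the zeros of discrete multiple orthogonal polynomials with complex polynomial potentials have a limit distribution, described by such a curve. As a second, null vectors of Fourier submatrices, which are oscillatory Harish-Chandra integrals, are governed by a canonical algebraic Boutroux curve with Matytsin's inversion property. We also prove existence of Boutroux curves in $\mathbb C^*\times\mathbb C^*$ for every Newton polygon, an extension proposed by Eynard and Oukassi. The main tool is a subharmonicity theorem for determinants of non-archimedean norms.

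## 1. Introduction

A curve in $\mathbb C\times\mathbb C^*$, with coordinates $(z,w)$, is a *Boutroux curve* if $\operatorname{Re}\oint z\,dw/w=0$ for every loop on its normalization. A curve in $\mathbb C^*\times\mathbb C^*$ is a Boutroux curve if all periods of
$$\eta=\log|z|\,d\arg w-\log|w|\,d\arg z$$
vanish. These are the conditions $\operatorname{Re}\oint y\,dx=0$ for curves that are periodic in one or both variables. We write $e(t)=e^{2\pi it}$.

### 1.1 Purpose and results

Eynard and Oukassi [EO] construct a Boutroux curve in $\mathbb C\times\mathbb C$ with a given Newton polygon and given behavior at the punctures. Their aim is to supply the $g$-function of the Deift–Zhou method, and they end by proposing a logarithmic version.

Asymptotic analysis needs more than existence. Several Boutroux curves may share the same data, so one has to select one and prove that it governs the solution. We do this in the logarithmic case, which corresponds to Riemann–Hilbert problems with poles on a lattice. The general results are Theorems 5.2, 5.3 and 5.5. They have the following consequences.

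**Theorem 1.1 (Complex discrete matrix models).** *Let $V_1,\dots,V_r$ be complex polynomials such that no $V_i'-V_j'$ with $i\ne j$ is a constant in $2\pi i\mathbb Z$. Let $n_j/N\to c_j>0$, with $c=\sum c_j<1$. Let $P_N$ be any nonzero polynomial of degree at most $\sum n_j$ with*
$$\sum_{k=0}^N P_N(k/N)\,(k/N)^l\,e^{-NV_j(k/N)}=0,\qquad 0\le l<n_j,\quad 1\le j\le r .$$
*Then $\frac1N\sum_{P_N(x)=0}\delta_x$ converges weakly to a measure $\mu$ of mass $c$, which depends only on the $V_j$ and $c_j$.*

*Put $W(z)=\int\frac{d\mu(x)}{z-x}$. For almost every $z$, the point $(z,e^{W(z)})$ lies on an irreducible analytic Boutroux curve of degree $r+1$ over $\mathbb C\setminus\{0,1\}$. For $r=1$ this reads*
$$e^{W}+e^{V'-W}=\mathcal R(z),\qquad z(z-1)\mathcal R(z)\ \text{entire}.$$

For $r=1$, the monic $P_N$ is the mean characteristic polynomial of the lattice log-gas with complex weight $e^{-NV}$, whenever the partition function is nonzero. Larger $r$ includes lattice versions of the model with external field.

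For the second application, let $A\subset\mathbb R/\mathbb Z$ be a union of $d$ disjoint arcs $[a_j,b_j]$, and $B$ a union of $m$ disjoint arcs $[\alpha_i,\beta_i]$. All arcs have positive length, and $|A|=|B|<1$. Let $A_N$ and $B_N$ be unions of $d$ and $m$ integer intervals whose endpoints, divided by $N$, converge to those of $A$ and $B$. Put $q=e(1/N)$.

Let $u_N$ be any nonzero Laurent polynomial with exponents in $A_N$ that vanishes at $q^k$ for all $k\in B_N$. Its coefficients form a null vector of a submatrix of the Fourier matrix. If $|A_N|=|B_N|+1$, one solution is the determinant $\det(x^l)$, with $l\in A_N$ and $x\in\{z\}\cup q^{B_N}$, provided it is not identically zero. Up to Vandermonde factors, this is a Harish-Chandra–Itzykson–Zuber integral at imaginary coupling, viewed as a function of one eigenvalue.

**Theorem 1.2 (Fourier minors).** *There is a polynomial $\mathcal P_{A,B}(z,w)$, depending only on $A$ and $B$, with the following properties.*

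1. *Its Newton polygon is $[0,m]\times[0,d]$. The roots on the sides $z=0$, $z=\infty$, $w=0$, $w=\infty$ are respectively $e(a_j)$, $e(b_j)$, $e(\alpha_i)$, $e(\beta_i)$. It defines a Boutroux curve.*
2. *$\mathcal P_{A,B}\big(z,u_N(qz)/u_N(z)\big)\to0$ locally in measure on $\mathbb C^*$.*
3. *Suppose $\mathcal P_{A,B}$ is irreducible, which holds when the endpoints avoid finitely many linear relations modulo $1$. Then, for suitable constants $C_N$, $\frac1N\log|C_Nu_N|$ converges in $L^1_{\rm loc}(\mathbb C^*)$ to a function depending only on $A$ and $B$.*
4. *(Matytsin property.) Fourier transform exchanges the two coordinates. Writing $A^c,B^c$ for the closed complementary arcs, $z^m\mathcal P_{-B^c,A^c}(w,1/z)$ is a constant multiple of $\mathcal P_{A,B}(z,w)$.*

Existence alone holds for every polygon.

**Theorem 1.3 (Arbitrary Newton polygons).** *Let $\mathcal P(z,w)$ be a Laurent polynomial with a two-dimensional Newton polygon, whose side polynomials have all their roots on the unit circle. Its interior coefficients can be changed so that every component of $\{\mathcal P=0\}$ is a Boutroux curve.*

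The condition on the sides is necessary, since it expresses the vanishing of the periods around the punctures.

The closest earlier results are the following.

- For one positive weight on a lattice, the zeros follow a constrained equilibrium measure [Ra, DS, BKMM]. The last equation of Theorem 1.1 is then the limit of Nekrasov's equation [BGG].
- For one complex weight on a contour, they follow an $S$-curve [Sta, GR, KuS], or equivalently an admissible Boutroux curve [Be].
- We know of no general result for complex weights on a lattice. Lyng and Miller [LM] found, in one such problem, that replacing the lattice by a continuum misses a phase transition.
- Matytsin's property [Ma] concerns the Harish-Chandra–Itzykson–Zuber integral, whose large-$N$ limit at real coupling was established in [GZ]. Positive lattice models lead to the curves of [KO2]. Curves on which $\eta$ is exact are studied in [GM].

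Our method is to take the growth rates of all combinations of the components of a solution, with coefficients that are periodic on the lattice. These rates form a family of non-archimedean norms. We prove that its determinant is subharmonic, although it is an infimum of subharmonic functions. Liouville's theorem then gives both existence and uniqueness.

Several ideas are borrowed. The link between exponential asymptotics and harmonic maps to buildings comes from [KNPS]. In rank two and with constant coefficients, the determinant theorem is close to a lemma of Eremenko and Sodin [ES]. The passage to variable coefficients adapts Steinmetz's treatment of moving targets [Ste]. For the maximum principle in Hermite–Padé asymptotics, see [Su].

The article is organized as follows. Section 2 introduces the norms, and Section 3 proves the determinant theorem. Section 4 extracts a Boutroux curve from a family of norms. Section 5 treats existence and uniqueness of $g$-functions. Section 6 proves Theorems 1.1 and 1.2, and Section 7 lists open questions. Theorem 1.3 is proved in Appendix A.

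## 2. Lattices and norms

### 2.1 The two geometries

We treat together
$$X=\mathbb C,\ \ \zeta=2\pi iz,\qquad\text{and}\qquad X=\mathbb C^*,\ \ \zeta=\log z .$$
Put $\sigma=\operatorname{Re}\zeta$ and $T_N=e^{N\zeta}$. The *axis* $\{\sigma=0\}$ is the real line or the unit circle. It contains the *lattice* $\{T_N=1\}$. Discs are taken in the coordinate $\zeta$.

For a real function $\varphi$ define
$$y_\varphi=2\frac{\partial\varphi}{\partial\zeta},\qquad w_\varphi=e(y_\varphi),\qquad \psi_\varphi=\varphi-\sigma\operatorname{Re}y_\varphi .$$
Adding an integer multiple of $\sigma$ to $\varphi$ changes neither $w_\varphi$ nor $\psi_\varphi$. If $\varphi$ is harmonic, then $w_\varphi$ is holomorphic and
$$2\pi\,d\psi_\varphi=\log|w_\varphi|\,d\operatorname{Im}\zeta-\sigma\,d\arg w_\varphi. \tag{2.1}$$
In both geometries, a curve is Boutroux exactly when the right side of (2.1) is exact on it.

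Let $R=\mathbb Q[T,T^{-1}]$ and $K=\mathbb Q(T)$. Each $z\in X$ defines a valuation on $K$, in additive notation, by
$$\nu_z\Big(\sum p_mT^m\Big)=\max_{p_m\ne0}m\sigma(z).$$
For $p\in K^*$ we have $\frac1N\log|p(T_N)|\to\nu(p)$ in $L^1_{\rm loc}$.

### 2.2 Determinant of a norm

Let $F$ be either $K$ with the valuation $\nu_z$, or $\mathbb Q$ with the trivial valuation $\nu|_{\mathbb Q^*}=0$. We put $\nu(0)=-\infty$, and $\nu(v)=\max_i\nu(v^i)$ for $v=\sum v^ie_i\in F^d$.

**Definition 2.1.** A *seminorm* is a map $U:F^d\to[-\infty,\infty)$ with $U(av)=\nu(a)+U(v)$ and $U(v+v')\le\max(U(v),U(v'))$. Its *determinant* is
$$D(U)=\inf_{\text{bases }v_1,\dots,v_d}\Big(\sum_iU(v_i)-\nu(\det(v_1,\dots,v_d))\Big).$$
It is a *norm* if $D(U)>-\infty$. A basis is *$\varepsilon$-optimal* if it achieves this infimum up to $\varepsilon$. It *splits* $U$, with *weights* $\varphi_i$, if $U(\sum c_iv_i)=\max_i(\nu(c_i)+\varphi_i)$ for all $c_i\in F$.

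For $J\in GL_d(F)$ we have $D(U\circ J)=D(U)+\nu(\det J)$.

**Lemma 2.2.** *Let $U$ be a norm.*

*(a) $D(U)=\sum a_i$, where $a_i=\inf\{U(e_i+v):v\in Fe_1+\dots+Fe_{i-1}\}$.*

*(b) For an $\varepsilon$-optimal basis, $U(\sum c_iv_i)\ge\max_i(\nu(c_i)+U(v_i))-\varepsilon$.*

*(c) If $U'\ge U$ is another norm, then $U'-U\le D(U')-D(U)$ on nonzero vectors.*

*Proof.* (a) Triangular bases give $D(U)\le\sum a_i$. Conversely, in any basis pick a vector minimizing $U(v)-\nu(v^d)$, and use it to clear the last coordinate of the others. This preserves the determinant and increases no value of $U$. Repeating, we reach a triangular basis, which gives the reverse inequality.

(b) Replace $v_j$ by $\sum c_iv_i$ in the definition of $D(U)$.

(c) Take an $\varepsilon$-optimal basis for $U'$ and write $v=\sum c_iv_i$. Replace by $v$ the vector $v_j$ for which $\nu(c_j)+U'(v_j)$ is largest. The basis remains $\varepsilon$-optimal. Using it for $U$ gives $D(U)\le D(U')+\varepsilon-(U'(v)-U(v))$. ∎

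Over $\mathbb Q$, a norm is a flag with weights. Hence any two norms are split by a common basis, and $D$ is the sum of the weights. The weights of a restriction to a subspace form a sub-multiset of the weights.

### 2.3 Families

**Definition 2.3.** A family of seminorms $U(z,\cdot)$ on a domain is *subharmonic* if $z\mapsto U(z,v)$ is subharmonic, possibly $\equiv-\infty$, for every $v\in\mathbb Q^d$ (when $F=\mathbb Q$) or every $v\in R^d$ (when $F=K$). It is *flat* if moreover $D(U)$ is harmonic.

The maximum of two subharmonic families is subharmonic. For a flat family, $U-\nu$ is locally bounded, by Lemma 2.2(b). Continuity of families over $\mathbb Q$ refers to the distance $\sup_{v\neq0}|U(v)-U'(v)|$.

We call a relatively closed set of zero length *negligible*. Such a set does not disconnect a domain. It is removable for bounded holomorphic functions and for locally Lipschitz subharmonic functions.

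We also use three standard facts on subharmonic functions.

- A sequence that is locally bounded above has a subsequence converging in $L^1_{\rm loc}$ or to $-\infty$.
- Convergence in $L^1_{\rm loc}$ implies convergence of the gradients in $L^1_{\rm loc}$.
- Two such functions have the same gradient almost everywhere on the set where their difference takes a given value.

## 3. The determinant is subharmonic

### 3.1 Harmonic maps

The norms on $\mathbb Q^d$ form a complete Euclidean building in the sense of [KL], namely the product of $\mathbb R$ with the cone over the Tits building of $SL_d(\mathbb Q)$. An apartment consists of the norms split by a given basis, with the Euclidean metric on the weights. The resulting metric is equivalent to the distance above.

The following theorem is our only deep input.

**Theorem 3.1 (Harmonic replacement).** *Let $U$ be a Lipschitz map from a closed disc to this building.*

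*(a) There is an energy-minimizing map $u$ with the same boundary values. It is locally Lipschitz in the interior [KoS, Theorems 2.2 and 2.4.6] and continuous on the closed disc [Se].*

*(b) Outside a closed set of Hausdorff dimension zero, each interior point has a neighborhood that $u$ maps into a single apartment [BDM, Theorem 1.1].*

Part (b) extends the theorem of Gromov and Schoen [GS] to buildings that are not locally finite. On a neighborhood as in (b), the weights of $u$ are harmonic functions. Since negligible sets are removable, $u$ is a flat family.

### 3.2 The determinant theorem

**Theorem 3.2.** *The determinant of a subharmonic family is subharmonic, possibly $\equiv-\infty$.*

*Proof.* Replacing $U$ by $\max(U,\nu-L)$ and letting $L\to\infty$, we may assume locally that $|U-\nu|\le C$.

*Case $F=\mathbb Q$.* Put $U^\varepsilon(z,v)=\max_{|z'-z|\le\varepsilon}U(z',v)$. This is a subharmonic family. It is locally Lipschitz, uniformly in $v$, because the maximum over a disc is a bounded convex function of the logarithm of the radius. As $\varepsilon\downarrow0$ it decreases to $U$, and $D(U^\varepsilon)$ decreases to $D(U)$. So we may assume that $U$ is Lipschitz.

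Let $u$ be its harmonic replacement on a disc, and put $\delta(z)=\sup_{v\ne0}(U(z,v)-u(z,v))$. Where $u$ is split by a basis $v_i$ with harmonic weights $\varphi_i$, the ultrametric inequality gives
$$\delta=\max_i\big(U(\cdot,v_i)-\varphi_i\big).$$
Thus $\delta$ is subharmonic outside a negligible set. It is locally Lipschitz, so it is subharmonic in the disc. It vanishes on the boundary, whence $U\le u$.

Therefore $D(U)\le D(u)$, and $D(u)$ is the harmonic function with the boundary values of $D(U)$. This holds for every disc, so $D(U)$ is subharmonic.

*Case $F=K$.* Let $R_M$ be the $\mathbb Q$-span of the $T^m$ with $|m|\le M$. Let $D_M$ be the determinant over $\mathbb Q$ of the restriction of $U$ to $R_M^d$. It is subharmonic by the first case. We claim that at every point
$$D(U)\le\frac{D_M}{2M+1}\le dC,\qquad \frac{D_M}{2M+1}\longrightarrow D(U). \tag{3.1}$$
Then $D(U)$ is upper semicontinuous, and it inherits the sub-mean inequality by bounded convergence.

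Fix the point, and let $a_i$ be as in Lemma 2.2(a). For $p\in R_M$, let $U_i(p)$ be the minimum of $U(pe_i+v)$ over $v\in R_Me_1+\dots+R_Me_{i-1}$. Lemma 2.2(a) over $\mathbb Q$ gives $D_M=\sum_iD(U_i)$. Moreover
$$\nu+a_i\le U_i\le\nu+C,\qquad D(\nu|_{R_M})=\sum_{|m|\le M} m\sigma=0 .$$
This proves the inequalities in (3.1).

Given $\varepsilon>0$, clear denominators in the definition of $a_i$. We obtain $M_0$ and a vector $p_0e_i+v\in R_{M_0}^d$, with $p_0\neq0$ and $v$ in the span of $e_1,\dots,e_{i-1}$, whose value is at most $\nu(p_0)+a_i+\varepsilon$. Hence $U_i\le\nu+a_i+\varepsilon$ on $p_0R_{M-M_0}$, a subspace of codimension $2M_0$ in $R_M$.

Split $U_i$ and $\nu$ by a common basis of $R_M$. The differences of their weights lie in $[a_i,C]$, and at most $2M_0$ of them exceed $a_i+\varepsilon$. So $D(U_i)/(2M+1)\to a_i$, which proves (3.1). ∎

### 3.3 Consequences

**Corollary 3.3 (Comparison).** *Let $U$ and $u$ be continuous families of norms over $\mathbb Q$ on a closed disc, with $U$ subharmonic and $u$ flat inside. If $U\le u$ on the boundary, then $U\le u$.*

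*Proof.* The function $D(\max(U,u))-D(u)$ is subharmonic and vanishes on the boundary. Apply Lemma 2.2(c). ∎

**Lemma 3.4 (Reflection).** *Let $U$ be a subharmonic family with continuous determinant on a disc of radius $\rho$. Let $U^*$ be its mirror image in a diameter, which is perpendicular to the axis if $F=K$. Suppose that $U-U^*\le C_0$, and that*
$$\Delta=D(\max(U,U^*))-D(U^*)$$
*is subharmonic on one of the two half-discs. The latter is automatic if $U$ is flat.*

*Then, on that half-disc and within $\rho/2$ of the center,*
$$U-U^*\le\Delta\le c_0\,d\,C_0\operatorname{dist}(\cdot,\text{diameter})/\rho,$$
*with $c_0$ absolute. If $U$ is split near the center by one basis with harmonic weights $\varphi_i$, then $\sum_i(\partial_n\varphi_i)^+\le c_0dC_0/\rho$ at the center, where $n$ is the inner normal of the half-disc.*

*Proof.* The function $\Delta$ is upper semicontinuous, lies in $[0,dC_0]$, and vanishes on the diameter. Compare it with the harmonic measure of the semicircle, and use Lemma 2.2(c). In the split case, $\Delta=\sum(\varphi_i-\varphi_i^*)^+$ near the center. ∎

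For a diameter perpendicular to the axis, $\partial_n\varphi=\pm\operatorname{Im}y_\varphi$, and $\partial\varphi/\partial\operatorname{Im}\zeta=\frac1{2\pi}\log|w_\varphi|$.

**Proposition 3.5 (Flat families over $\mathbb Q$).**

*(a) A flat family is locally Lipschitz. Outside a negligible set it is locally split by one basis, with harmonic weights.*

*(b) Let $U$ be a continuous subharmonic family of norms near a closed disc. There is a unique continuous family on the closed disc that is flat inside and equals $U$ on the boundary.*

*Proof.* (a) Lemma 3.4, applied to perpendicular bisectors, gives the Lipschitz bound. By Corollary 3.3, the family then equals its harmonic replacement on any smaller disc.

(b) By Corollary 3.3, the harmonic replacements of the families $U^\varepsilon$ converge uniformly. The same corollary gives uniqueness. ∎

## 4. Boutroux curves

**Theorem 4.1.** *Let $U$ be a flat family on $K^d$ over a disc.*

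*(a) On each side of the axis, outside a negligible set, $U$ is locally split by one basis with harmonic weights $\varphi_1,\dots,\varphi_d$.*

*(b) The polynomial $Q(z,w)=\prod_i(w-w_{\varphi_i}(z))$ extends holomorphically to the whole disc, and $Q(z,0)$ does not vanish.*

*(c) The multiset of germs $(w_{\varphi_i},\psi_{\varphi_i})$ is stable under analytic continuation along any path that avoids the collisions of distinct roots of $Q$. The path may cross the axis.*

The weights are determined by $U$ modulo $\mathbb Z\sigma$, so this multiset does not depend on the basis.

*Proof.* The statement is local. We assume that $U$ is flat near the closed disc, with $|U-\nu|\le C$.

*Step 1: continuity.* Let $v_i\in R^d$ be an $\varepsilon$-optimal basis at $z_0$. The functions $U(\cdot,v_i)$ are upper semicontinuous, while $D(U)$ and $\nu(\det(v_i))$ are continuous. So for $z$ near $z_0$ the basis is $O(\varepsilon)$-optimal, and $U(z,v_i)=U(z_0,v_i)+O(\varepsilon)$. By Lemma 2.2(b),
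$$U\Big(z,\sum c_iv_i\Big)=\max_i\big(\nu_z(c_i)+U(z_0,v_i)\big)+O(\varepsilon). \tag{4.1}$$
In particular, $U$ is continuous on every finite-dimensional $\mathbb Q$-subspace of $R^d$.

*Step 2: proof of (a).* Let $\sigma(z_0)\ne0$. Vectors whose values lie in different classes modulo $\mathbb Z\sigma(z_0)$ are independent over $K$. So there are at most $d$ classes, and the infimum defining $D(U(z_0))$ is attained by some basis $v_i\in R^d$. After multiplying by powers of $T$, the values $U(z_0,v_i)$ differ by less than $|\sigma(z_0)|$.

Let $E$ be the $\mathbb Q$-span of the $v_i$. By (4.1), for $z$ near $z_0$ the values of $U(z)$ on $E\setminus0$ differ by less than $|\sigma(z)|$. The nonzero terms of a sum $\sum_mT^mx_m$ with $x_m\in E$ therefore have distinct values, and
$$U\Big(z,\sum T^mx_m\Big)=\max_m\big(m\sigma(z)+U(z,x_m)\big).$$
So a basis that splits $U|_E$ over $\mathbb Q$ also splits $U$ over $K$. It follows that $D(U|_E)=D(U)+\nu(\det(v_i))$, which is harmonic near $z_0$. Now apply Proposition 3.5(a) to $U|_E$.

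*Step 3: approximations over $\mathbb Q$.* To cross the axis we use families of large finite rank. For an integer interval $I$, let $E_I$ be the $\mathbb Q$-span of the $T^me_j$ with $m\in I$. Let $u_I$ be the flat family on $E_I$ with the boundary values of $U$. The family $\nu|_{E_I}$ is flat, so Corollary 3.3 gives
$$U\le u_I\le\nu+C,\qquad u_{I'}|_{E_I}\le u_I\ \ (I\subset I'),\qquad u_{I+1}(Tv)=u_I(v)+\sigma. \tag{4.2}$$

The decreasing limit $u_\infty$ as $I\uparrow\mathbb Z$ is subharmonic on $R^d$, and $u_\infty(Tv)=u_\infty(v)+\sigma$. Off the axis, the ultrametric inequality then gives $u_\infty(pv)=\nu(p)+u_\infty(v)$ for $p\in R$. Both sides are subharmonic, so this holds everywhere.

Thus $u_\infty\ge U$ is a subharmonic family over $K$. Testing on a fixed basis in $R^d$ shows that $\limsup\,(D(u_\infty)-D(U))\le0$ at the boundary. Theorem 3.2 and Lemma 2.2(c) give $u_\infty=U$.

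*Step 4: convergence of the weights.* Let $\Theta(w,\psi)$ be a $C^1$ function, bounded together with its derivatives, that vanishes for $w$ outside a compact subset of $\mathbb C^*$. Define almost everywhere
$$\Phi=\sum_{i=1}^d\Theta(w_{\varphi_i},\psi_{\varphi_i}),\qquad \Phi_M=\frac1{2M+1}\sum_\lambda\Theta(w_\lambda,\psi_\lambda),$$
where $\lambda$ runs over the $d(2M+1)$ local harmonic weights of $u_{[-M,M]}$. We claim that $\Phi_M\to\Phi$ in $L^1$. These functions are bounded, so it suffices to work near almost every point.

Near almost every point, $U$ is split by a basis $v_i\in R^d$ whose weights are pairwise either equal or separated modulo $\mathbb Z\sigma$. Let $E$ be the $\mathbb Q$-span of those $v_i$ that have a given weight $\varphi$. By Dini's theorem, $u_I\to\varphi$ uniformly on $E\setminus0$.

The sum of the $j$ largest weights of $u_I|_E$ is the maximum of $D(u_I|_{E'})$ over the subspaces $E'\subset E$ of dimension $j$. It is continuous, so it is subharmonic by Theorem 3.2. Hence the ordered weights of $u_I|_E$ converge to $\varphi$ uniformly, and their gradients converge in $L^1_{\rm loc}$.

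By (4.2), the same holds for $u_{[-M,M]}$ on $T^mE$, with limit $\varphi+m\sigma$. The error is uniformly small for $|m|\le M-M_0$ when $M_0$ is large. Near almost every point, each of these ordered weights coincides with one of the functions $\lambda$. Different pairs $(m,E)$ give different values. So we have accounted, with multiplicity, for all but $2dM_0$ of the $\lambda$. Since $w$ and $\psi$ ignore multiples of $\sigma$, the claim follows.

*Step 5: an energy bound.* By Proposition 3.5(a) and removability, the $y_\lambda$ are the roots of a monic polynomial with holomorphic coefficients. Therefore
$$s_M=\frac1{2M+1}\sum_\lambda\sqrt{1+(\operatorname{Im}y_\lambda)^2}$$
is subharmonic, with
$$\nabla^2 s_M\ge\frac1{2M+1}\sum_\lambda\frac{|y_\lambda'|^2}{(1+(\operatorname{Im}y_\lambda)^2)^{3/2}} .$$
By (4.2), $u_I$ differs from its mirror images by at most $2C$. Lemma 3.4 then bounds $s_M$ locally, uniformly in $M$. So the masses of $\nabla^2s_M$ are locally bounded too.

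On the support of $\Theta$, the quantity $\operatorname{Im}y_\lambda$ is bounded. Formula (2.1) and the Cauchy–Schwarz inequality give $|\nabla\Phi_M|^2\le C_\Theta(1+\nabla^2s_M)$ outside a negligible set. Almost every line misses that set. Hence $\Phi_M$ is bounded in $W^{1,2}_{\rm loc}$, and $\Phi\in W^{1,2}_{\rm loc}$ across the axis.

*Step 6: proof of (b) and (c).* By Lemma 3.4, the $w_{\varphi_i}$ locally stay in a compact annulus. Take $\Theta=w^k$ on this annulus. The power sums of the $w_{\varphi_i}$ then belong to $W^{1,2}_{\rm loc}$ and are holomorphic on an open set of full measure. So they are holomorphic, which proves (b).

Take a small disc on which the distinct roots $w^{(a)}$ of $Q$ do not collide, and choose primitives $\psi^{(a)}$ as in (2.1). Each pair $(w_{\varphi_i},\psi_{\varphi_i})$ equals $(w^{(a)},\psi^{(a)}+\kappa)$ for some $a$ and some locally constant $\kappa$. Negligible sets do not disconnect, so the multiset of pairs $(a,\kappa)$ is constant on each side of the axis.

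A function in $W^{1,2}$ has no jump across the axis. As $\Theta$ is arbitrary, the two multisets agree. ∎

## 5. $g$-functions

### 5.1 Existence

**Definition 5.1.** A *lattice problem* consists of:

- a finite union $B$ of disjoint compact arcs of the axis, with set of endpoints $S$;
- a matrix $J\in GL_d(K)$ whose inverse has entries in $R$;
- a continuous function $H$ on $X$, harmonic off $B$, with $H+\nu(\det J)$ harmonic near $B\setminus S$;
- continuous functions $h_1,\dots,h_d$ on $X$, with $\sum h_j-H$ bounded above.

A *solution* is a sequence of holomorphic row vectors $s_N:X\to\mathbb C^d$ with two properties. Each point of $B\setminus S$ has a neighborhood on which $s_NJ(T_N)$ is holomorphic for large $N$. And $\limsup\frac1N\log|s_{N,j}|\le h_j$ locally uniformly.

A *subsolution* is a subharmonic family $U$ on $K^d$ over $X$ such that $U\circ J$ is subharmonic near $B\setminus S$ and $U(\cdot,e_j)\le h_j+\text{const}$. A *$g$-function* is a subsolution with $D(U)=H$.

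A solution is one row of the unknown matrix in a discrete Riemann–Hilbert problem, with the poles multiplied out. The definition of a $g$-function does not involve $N$.

**Theorem 5.2 (Existence).**

*(a) Every solution has a subsequence along which $\frac1N\log|s_Nv(T_N)|\to U(\cdot,v)$ for all $v\in K^d$, where $U$ is a subsolution. The convergence is in $L^1_{\rm loc}$, or to $-\infty$.*

*(b) For every subsolution, $D(U)-H$ is a constant, possibly $-\infty$. If it is finite, $U$ is a $g$-function up to an additive constant.*

*Proof.* (a) The set $R^d$ is countable, so a diagonal argument gives subharmonic limits for all $v\in R^d$. Dividing by elements of $R$ extends this to $K^d$.

The seminorm axioms hold almost everywhere in the limit. After clearing denominators they are relations between subharmonic functions, so they hold everywhere. For $v\in JR^d$, the approximating functions are subharmonic near $B\setminus S$, and so is the limit.

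(b) Apply Theorem 3.2 to $U$ off $B$, and to $U\circ J$ near $B\setminus S$. It shows that $D(U)-H$ is subharmonic on $X\setminus S$. This function is at most $\sum U(\cdot,e_j)-H$, which is bounded above. By Liouville's theorem it is constant on $X\setminus S$. The same value is taken on $S$, because $D(U)$ is subharmonic on $X$ and $H$ is continuous. ∎

From now on we assume that $\sum h_j-H$ is bounded. For a $g$-function, the standard basis is then $O(1)$-optimal, and Lemma 2.2(b) gives
$$U(z,v)=\max_j\big(\nu_z(v^j)+h_j(z)\big)+O(1)\qquad\text{uniformly on }X. \tag{5.1}$$

### 5.2 The curve

**Theorem 5.3.** *A $g$-function $U$ determines a monic polynomial $Q_U(z,w)$ of degree $d$ in $w$, with coefficients holomorphic on $X\setminus S$, with the following properties.*

*(a) $Q_U=0$ is a Boutroux curve, and the product of the roots is $w_H$.*

*(b) For every $v\ne0$, the function $w_{U(\cdot,v)}$ is almost everywhere a root.*

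*(c) Orient the arcs by increasing $\operatorname{Im}\zeta$. The roots are bounded near the initial point of each arc, and their inverses are bounded near the final point.*

*(d) At the center of a unit disc disjoint from $B$, the roots satisfy $|\log|w||\le C(1+\max_j\sup|h_j-h_j^*|)$. Here $*$ is the reflection in the diameter perpendicular to the axis, and the supremum is over the disc.*

*Proof.* The family $U$ is flat off $B$, and $U\circ J$ is flat near $B\setminus S$. The polynomials of Theorem 4.1 therefore glue to $Q_U$.

By Theorem 4.1(c), a germ $\psi_{\varphi_i}$ has only finitely many continuations along loops on the curve. A nonzero period of (2.1) would produce infinitely many. So the curve is Boutroux. The product of the roots is $w_H$ because $H\equiv\sum\varphi_i$ modulo $\mathbb Z\sigma$.

Where $U$ is locally split, $U(\cdot,v)$ is a maximum of finitely many functions $\varphi_i+m\sigma$. This gives (b). Part (d) follows from (5.1) and Lemma 3.4.

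For (c), take a disc of fixed small radius, centered off the axis near an initial point. Reflect in its diameter perpendicular to the axis. On the half-disc where $\operatorname{Im}\zeta$ is larger, the mirror image $B^*$ is contained in $B$.

Near interior points of $B^*$ in this half-disc, $U\circ J$ is subharmonic and $U^*\circ J$ is flat. Off $B^*$, $U$ is subharmonic and $U^*$ is flat. So the function $\Delta$ of Lemma 3.4 is subharmonic on the half-disc, except possibly at one removable point. That lemma bounds $\log|w|$ from above, uniformly in the center. A final point is treated with the other half-disc. ∎

### 5.3 Uniqueness

Let $U$ be a subharmonic family over $K$ with no $U(\cdot,e_j)$ identically $-\infty$. Put $w_j=w_{U(\cdot,e_j)}$, and let $\Omega_U$ be the set where $w_1,\dots,w_d$ are pairwise distinct.

**Lemma 5.4.** *At almost every point of $\Omega_U$, the standard basis splits $U$. In particular $D(U)\not\equiv-\infty$ if $\Omega_U$ has positive area.*

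*Proof.* Let $v=\sum p_je_j\in R^d$. On each side of the axis, a nonzero term has value $m_j\sigma+U(\cdot,e_j)$ with $m_j\in\mathbb Z$. Where two such values agree, their gradients agree almost everywhere, and then $w_i=w_j$. So the values are distinct almost everywhere on $\Omega_U$, and $U(\cdot,v)$ is their maximum. There are only countably many $v$. ∎

**Theorem 5.5 (Uniqueness).** *Let $U,U'$ be $g$-functions of the same problem such that $\Omega=\Omega_U\cap\Omega_{U'}$ has positive area. Then $Q_U=Q_{U'}$. If this polynomial is irreducible, then $U=U'$.*

*Proof.* For $a\in\mathbb Q$, the family $\max(U,U'+a)$ is a subsolution. By Theorem 5.2(b), its determinant exceeds $H$ by a constant. By Lemma 5.4, almost everywhere on $\Omega$ this constant equals
$$\sum_j(\delta_j+a)^+,\qquad \delta_j=U'(\cdot,e_j)-U(\cdot,e_j).$$
As $a$ is arbitrary, the multiset $\{\delta_j\}$ is almost everywhere constant on $\Omega$. Thus $\nabla\delta_j=0$ almost everywhere on $\Omega$. So $Q_U$ and $Q_{U'}$ share $d$ distinct roots on a set of positive area, and they are equal.

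Suppose the polynomial is irreducible. The germs $\psi_{\varphi_i}$ of $U$ and of $U'$ then define two primitives of the same form on a connected curve. They differ by a constant $\kappa$.

Almost everywhere on $\Omega$, their values at $(z,w_j)$ are $\psi_{U(\cdot,e_j)}$ and $\psi_{U'(\cdot,e_j)}$, as in the proof of Theorem 5.3(b). Hence $\delta_j=\kappa$ for all $j$. Since $\sum\delta_j=D(U')-D(U)=0$, we get $\kappa=0$. So $D(\max(U,U'))=H$, and Lemma 2.2(c) gives $U=U'$. ∎

Suppose that the $g$-function $U$ is unique, and that no limit in Theorem 5.2(a) has determinant $-\infty$. Choose $C_N$ so that $\frac1N\log|C_Ns_{N,1}|$ and $U(\cdot,e_1)$ have the same mean on a fixed disc. Then
$$\tfrac1N\log|C_N\,s_Nv(T_N)|\longrightarrow U(\cdot,v)\quad\text{in }L^1_{\rm loc},\text{ for all }v\in K^d\setminus0. \tag{5.2}$$

## 6. Applications and examples

We use one more elementary fact. Suppose $p\not\equiv-\infty$ is subharmonic near a puncture $0$ or $\infty$, and is bounded above there by a multiple of $\log|z|$. Then $2z\,\partial_zp$ tends to the limiting slope of the circular mean of $p$ against $\log|z|$. The convergence is in measure on the rescaled annuli $t<|z|<2t$. Asymptotic formulas for gradients below have this meaning.

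### 6.1 Discrete matrix models: proof of Theorem 1.1

Here $X=\mathbb C$, $w_\varphi=\exp(2\partial_z\varphi)$, $B=[0,1]$, and indices run from $0$ to $r$.

**The lattice problem.** Put $x_k=k/N$, $\Pi_N=\prod_{k=0}^N(z-x_k)$ and $\Lambda(z)=\int_0^1\log|z-x|\,dx$. Write
$$\frac1{2\pi iN}\sum_k\frac{P_N(x_k)e^{-NV_j(x_k)}}{z-x_k}=\frac{\hat P_j(z)}{\Pi_N(z)} .$$
Orthogonality says that $\deg\hat P_j\le N-n_j$. Set
$$s_{N,0}=\Pi_NP_N,\qquad s_{N,j}=\hat P_je^{NV_j}.$$
Scale $P_N$ so that the largest coefficient of $\Pi_NP_N,\hat P_1,\dots,\hat P_r$ has modulus one.

Comparing residues shows that $(s_{N,j}+s_{N,0}/(1-T_N))/\Pi_N$ is holomorphic near $(0,1)$. So $s_N$ solves the lattice problem
$$Je_0=\frac{e_0}{1-T},\qquad Je_j=\frac{e_j}{1-T}+\frac{e_0}{(1-T)^2},\qquad H=(r+1)\Lambda+\sum_j\operatorname{Re}V_j,$$
$$h_0=(1+c)\log^+|z|,\qquad h_j=(1-c_j)\log^+|z|+\operatorname{Re}V_j .$$
The difference $\sum h_j-H$ is bounded.

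**Limits are $g$-functions.** At each node, $\hat P_j(x_k)/P_N(x_k)$ is a factor of size $e^{O(N)}$. All these polynomials have degree at most $N$. By Lagrange interpolation their coefficient norms are comparable up to $e^{O(N)}$. So no limit $U(\cdot,e_j)$ is identically $-\infty$.

Put $V_0=0$. Near infinity,
$$w_j=\exp\big(V_j'+\mu_j/z+o(1/z)\big),\qquad \mu_0\ge1>\mu_j\quad(j\ge1). \tag{6.1}$$
For $i,j\ge1$, the hypothesis on $V_i'-V_j'$ gives $w_i\ne w_j$ on a set of density one in large annuli. For the pair $(0,j)$ the same holds, using $\mu_0>\mu_j$ if $V_j'$ is a constant in $2\pi i\mathbb Z$.

By Lemma 5.4 and Theorem 5.2, every limit is a $g$-function up to a constant. For any $g$-function, (5.1) gives (6.1) with $\mu_0=1+c$ and $\mu_j=1-c_j$. Thus Theorem 5.5 applies to any two $g$-functions.

**Irreducibility.** Let $\omega$ be the product of the roots of a proper factor of $Q_U$. It is holomorphic and nonvanishing on $\mathbb C\setminus\{0,1\}$. We have
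$$w_H=\big(z/(z-1)\big)^{r+1}e^{\sum V_j'}.$$
With Theorem 5.3(c), this shows that $\omega$ is meromorphic at $0$ and $1$. By Theorem 5.3(d) it has finite order at infinity. Hence $\omega=z^a(z-1)^be^{\chi(z)}$, with $a,b\in\mathbb Z$ and $\chi$ a polynomial.

On $\Omega_U$ the roots of $Q_U$ are the $w_j$. So there is a proper nonempty subset $I\subset\{0,\dots,r\}$ with $\omega=\prod_{j\in I}w_j$ on a set of positive density in arbitrarily large annuli. Comparing with (6.1), the polynomial $\chi-\sum_IV_j'$ is constant, $a+b=0$, and $\sum_I\mu_j=-b\in\mathbb Z$.

But modulo $1$, $\sum_I\mu_j$ is $\pm$ a nonempty partial sum of the $c_j$, which lies in $(0,1)$. This is a contradiction.

**Conclusion.** The $g$-function $U$ is unique. By (5.2), $\frac1N\log|C_NP_N|$ tends to $U(\cdot,e_0)-\Lambda$, which is $c\log|z|+O(1)$ at infinity. Its Riesz measure $\mu$ therefore has mass $c$. Since $\deg P_N\le cN+o(N)$, the zero measures converge weakly to $\mu$.

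We have $w_0=e^Wz/(z-1)$. Dividing the coordinate $w$ by $z/(z-1)$ changes $z\,dw/w$ by $dz/(z-1)$, whose periods are imaginary. So the Boutroux property is preserved.

For $r=1$, the two roots in the new coordinate have product $e^{V'}$. By Theorem 5.3(c), their sum $\mathcal R$ has at most simple poles at $0$ and $1$. ∎

**Example.** For $r=1$ and $V=0$, the expansion at infinity forces $\mathcal R=2+c^2/(z(z-1))$. The branch points $\frac12(1\pm\sqrt{1-c^2})$ are the known boundaries of the saturated regions for the discrete Chebyshev polynomials [Ra].

### 6.2 Fourier minors: proof of Theorem 1.2(1)–(3)

Here $X=\mathbb C^*$ and $w_\varphi=e(2z\,\partial_z\varphi)$. We identify $B$ with $e(B)$.

**The lattice problem.** Write $u_N=\sum_js_{N,j}$, where $s_{N,j}$ collects the exponents in the $j$-th interval. Scale so that the largest coefficient has modulus one. With $\mathbf 1=\sum e_j$ and $\Lambda=\int_B\log|z-e(t)|\,dt$, the data are
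$$J=\Big(\frac{\mathbf 1}{1-T},e_2,\dots,e_d\Big),\qquad H=\Lambda+\sigma\sum a_j,\qquad h_j=\max(a_j\sigma,b_j\sigma).$$
The difference $\sum h_j-H$ is bounded, because $|A|=|B|$.

**Limits are $g$-functions.** Let $U$ be a limit, and let $I$ be the set of $j$ with $U(\cdot,e_j)\not\equiv-\infty$. It is nonempty by the normalization.

For $j\in I$, $w_j$ tends as $z\to0$ to a point of $e([a_j,b_j])$. These arcs are disjoint. By Lemma 5.4, the restriction $U_I$ of $U$ to $K^I$ has determinant $\not\equiv-\infty$.

The other coordinates do not contribute to $U$. So $U_I$ is a subsolution of the same problem with only the indices in $I$. If $I$ were proper, then $\sum_Ih_j-\Lambda-\sigma\sum_Ia_j$ would tend to $-\infty$ at infinity. Theorem 5.2(b) would then give $D(U_I)\equiv-\infty$, a contradiction. So $I=\{1,\dots,d\}$, and $U$ is a $g$-function up to a constant.

For any $g$-function, (5.1) gives $w_j\to e(a_j)$ at $0$ and $w_j\to e(b_j)$ at $\infty$. By Theorem 5.5, $Q=Q_U$ depends only on $A$ and $B$.

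**The Newton polygon.** By Theorem 5.3(d), the roots and their inverses are bounded near $0$ and $\infty$. So the coefficients of $Q$ extend holomorphically there, with roots $e(a_j)$ and $e(b_j)$. Direct integration gives
$$w_H=e\Big(\sum a_j\Big)\prod_i\frac{1-z/e(\alpha_i)}{1-z/e(\beta_i)} .$$
By Theorem 5.3(c), the coefficients of $Q$ are regular at $e(\alpha_i)$ and have at most simple poles at $e(\beta_i)$. Hence
$$\mathcal P_{A,B}=\prod_i\big(1-z/e(\beta_i)\big)\,Q(z,w)$$
is a polynomial, and it satisfies (1).

**Ratios.** Let $f_N$ be holomorphic, with $\frac1N\log|f_N|\to p$ in $L^1_{\rm loc}$. The gradients converge in $L^1_{\rm loc}$. So for each fixed integer $k$,
$$\frac{f_N(q^kz)}{f_N(z)}=e\Big(\int_0^k\frac{zf_N'}{Nf_N}(q^tz)\,dt\Big)\longrightarrow w_p(z)^k\quad\text{locally in measure}. \tag{6.2}$$
Applied to $u_N=s_N\mathbf 1$, together with Theorem 5.3(b), this proves (2).

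**Irreducibility.** If $\mathcal P_{A,B}$ is irreducible, so is the covering it defines over $X\setminus S$. Then Theorem 5.5 and (5.2) give the convergence in (3).

The top and bottom coefficients of $\mathcal P_{A,B}$ in $w$ are coprime. So a proper factor has degree $k$ in $w$ with $0<k<d$. It contains $k$ of the roots $e(a_j)$, $k$ of the roots $e(b_j)$, and equally many $e(\alpha_i)$ and $e(\beta_i)$. Comparing the product of its roots at $z=0$ and $z=\infty$ gives
$$\sum b_j-\sum a_j\equiv\sum\beta_i-\sum\alpha_i\pmod1,$$
with sums over those subsets. There are finitely many such relations, and none follows from $|A|=|B|$. ∎

### 6.3 Matytsin property: proof of Theorem 1.2(4)

The curves do not depend on the sequence, so we take $|A_N|=|B_N|+1$.

**A difference equation.** Consider the $(d+1)\times d$ matrix $\big(s_{N,j}(q^kz)\big)$, with $0\le k\le d$. Its maximal minors have exponents in an interval of length $|A_N|-d$. They all vanish at the same $|B_N|-md$ lattice points, where the columns sum to zero.

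The minors are not all zero for large $N$. Indeed, the lowest coefficient of one of them is a nonzero multiple of a Vandermonde determinant in distinct powers of $q$.

Dividing by the common factor, we get a nonzero polynomial $\mathcal L_N=\sum\ell_{a,k}z^aw^k$, of bounded degree in $z$ and degree at most $d$ in $w$, with
$$\sum_{a,k}\ell_{a,k}\,z^a\,s_{N,j}(q^kz)=0\qquad\text{for all }j.$$
Normalize and pass to a subsequence, so that $\mathcal L_N\to\mathcal L\ne0$. By (6.2), $\mathcal L(z,w_j(z))=0$ for all $j$. Therefore $\mathcal L=\ell(z)\,\mathcal P_{A,B}$ for some polynomial $\ell$.

**Its Fourier transform.** For each of the $m$ gaps $G$ between the intervals of $B_N$ modulo $N$, put
$$s^\vee_G(w)=\sum_{n\in G}u_N(q^n)\,w^{-n}.$$
By Fourier inversion, $\sum_Gs_G^\vee(q^l)=0$ for $l\notin A_N$ modulo $N$. So these functions solve the problem $(-B^c,A^c)$.

The sequence $x_n=u_N(q^n)$ satisfies $\sum\ell_{a,k}q^{an}x_{n+k}=0$. It vanishes on long intervals on both sides of $G$, so its truncation to $G$ satisfies the same recurrence. Multiplying by $w^{-n}$ and summing over $n$ gives
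$$\sum_{a,k}\ell_{a,k}\,(q^{-a}w)^k\,s_G^\vee(q^{-a}w)=0 .$$

By (6.2), $\mathcal L(1/\xi,w)=0$ for the $m$ generically distinct roots $\xi$ of $\mathcal P_{-B^c,A^c}(w,\xi)$. By (1), the polynomial $z^m\mathcal P_{-B^c,A^c}(w,1/z)$ has no factor depending on one variable alone. So it divides $\mathcal L$, and then it divides $\mathcal P_{A,B}$. The two polynomials have the same degrees. ∎

## 7. Conclusion

For the lattice problems treated here, the Boutroux curve is selected by a condition that does not involve $N$, and it governs every nonzero solution. No normality of the indices, regularity of the curve, or ansatz on its genus is assumed.

Our results concern the exponential scale only. We have not proved strong asymptotics, or convergence of the free energy. The curve in Theorem 1.1 is usually transcendental, and we do not claim that it has finite genus.

**Possible generalizations.**

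- Theorem 1.2 selects a canonical curve for rectangular polygons. For other polygons, Theorem 1.3 gives existence only. Slanted sides should correspond to quadratic phases $q^{k^2}$.
- For real $q$, the group of exponents has rank two. Step 2 of Theorem 4.1 uses a discrete group of values and would need a replacement.
- It is natural to ask whether $\mathcal P_{A,B}$ minimizes the energy of Appendix A.

## Appendix A. Proof of Theorem 1.3

Let $\mathcal M$ be the affine space of Laurent polynomials that differ from $\mathcal P$ only in interior coefficients. For $u\in\mathbb R^2$, let $N_P(u)$ be the mean of $\log|P|$ on the torus $|z|=e^{u_1}$, $|w|=e^{u_2}$. Put
$$\mathcal E(P)=\int_{\mathbb R^2}(N_P-N_{\mathcal P})\,du .$$
This volume under the Ronkin function was used for Harnack curves in [KO1]. It replaces the regularized area of [EO].

**A minimum exists.** On the torus over $u$, divide by the modulus of the largest vertex monomial. Two elements $P,P'$ of $\mathcal M$ then differ by $O(\delta)$, where $\delta=\|P-P'\|e^{-c|u|}$ and $c>0$.

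By the Remez inequality, the mean of $|P|^{-s}$ is uniformly bounded for some $s\in(0,1)$ depending only on the polygon. Since $\log|P'/P|\le C(\delta/|P|)^s$, we get $|N_P-N_{P'}|\le C\delta^s$. So $\mathcal E$ is finite and continuous.

Also, $N_P(u)$ is within a constant of the logarithm of the largest monomial of $P$ on the torus. Suppose $L=\log\|P-\mathcal P\|$ is large. The integrand is at least $-C$ everywhere, at least $L/2$ on a disc of radius $c'L$, and $O(e^{s(L-c|u|)})$ in general. Thus $\mathcal E(P)\ge c''L^3-CL^2$, and $\mathcal E$ attains its minimum.

**A minimizer is Boutroux.** Let $P=P_1P_2$ be a minimizer, with $P_1$ irreducible and with smooth projective model $\Sigma$. The factor $P_1$ inherits the condition on the sides. So $\eta$ has zero periods around the punctures, and it defines a class in $H^1(\Sigma,\mathbb R)$.

It suffices to show that $\int_\Sigma\omega\wedge\eta=0$ for every holomorphic form $\omega$. Integration by parts gives
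$$\int_\Sigma\omega\wedge\eta=-i\int_\Sigma\log|w|\;\omega\wedge\frac{d\bar z}{\bar z}.$$

By Baker's classical description of holomorphic forms, $\omega=Q\,dz/(zw\,\partial_wP_1)$, with $Q$ supported in the interior of the polygon of $P_1$. Write $\omega=\rho_i\,dz/z$ on the sheet $w=w_i(z)$. Then $\sum\rho_i=0$, and
$$g:=\frac Q{P_1}=w\sum_i\rho_i\Big(\frac1{w-w_i}-\frac1{w-1}\Big).$$

Against $d^2w/|w|^2$, the $i$-th term has integral $-2\pi\rho_i\log|w_i|$. Its modulus has integral $O\big(|\rho_i|(1+|\log|w_i||)\big)$. Hence $g$ is integrable for Haar measure on $(\mathbb C^*)^2$, and $\int g$ is a nonzero constant times $\int_\Sigma\omega\wedge\eta$.

Finally, $P+tQP_2\in\mathcal M$ for all $t\in\mathbb C$, so $\int\log|1+tg|\ge0$. We have $\log|1+x|\le\operatorname{Re}x+\min(|x|^2,2|x|)$. Dominated convergence as $t\to0$ then gives $\int g=0$. ∎
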